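\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\a{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\om{\omega}
\def\s{\sigma}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\N{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\HL{\mathsf{P}}
\def\one{\mathbf{1}}
\def\tX{\widetilde X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{Vol}

\title{Chern classes of reductive groups and hyperplane sections of arbitrary orbits}
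\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Kiritchenko's formula computes the intersection indices of the Chern classes of a reductive
group with hypersurfaces from a linear system that is invariant under translations on both sides.
We extend it to all linear systems that are invariant on one side, that is, to hyperplane sections
of any orbit in any representation. The answer is an integral over the Weyl chamber, built from
Newton polyhedra attached to strata of the flag variety. For a generic orbit we give a closed
formula in terms of roots and weights. A refinement with Hall--Littlewood polynomials yields the
Euler characteristic of generic complete intersections in every homogeneous space of a reductive
group, spherical or not.}
\bigskip

\section{Introduction}

Fix a nontrivial connected reductive group $G$ over $\C$, of dimension $n$ and rank $k$. A nonzero
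vector $v$ in a finite-dimensional $G$-module $V$ defines a {\em generic hyperplane section}
$$H_v=\{g\in G:\ \ell(gv)=0\},\qquad \ell\in V^*\ \text{generic}.$$
Every left-invariant linear system on $G$ arises in this way. This includes the pull-back of every
invariant linear system on a homogeneous space of $G$.

Take a smooth projective compactification $\tX$ of $G$, with simple normal crossing boundary, to
which the map $g\mapsto[gv]\in\P(V)$ extends. We also write $H_v$ for the pull-back of the
hyperplane class, and $c_i$ for the $i$-th Chern class of the logarithmic tangent bundle of $\tX$.
The {\em intersection indices} $c_iH_v^{n-i}$ do not depend on $\tX$ (see Section \ref{s.forms}).
By adjunction, the topological Euler characteristic of $H_v$ is
$\sum_{i<n}(-1)^{n-i-1}c_iH_v^{n-i}$. The purpose of this paper is to compute these indices for
all $v$ and $i$.

We start with the known case. Let $T$ be a maximal torus, $L_T$ its character lattice, $W$ the Weyl
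group, $R^+$ the set of positive roots, $\rho$ their half-sum, and $\D\subset L_T\otimes\R$ the
closed dominant chamber. The measure $dx$ gives $L_T$ covolume $1$. Let $B=TU$ be the Borel
subgroup with the {\em negative} roots. The flag variety $\B=B\backslash G$ has dimension
$N=|R^+|$. The functions with $f(bg)=\la(b)f(g)$ are the sections of a line bundle $\Lc_\la$ on
$\B$. Extend $D(\la)=c_1(\Lc_\la)$ linearly to $L_T\otimes\R$ and put
$$F_j(x)=\int_\B c_j(\B)e^{D(x)}
=\Bigl[\prod_{\a\in R^+}(1+\partial_\a)\Bigr]_j\ \prod_{\a\in R^+}\frac{(x,\a)}{(\rho,\a)},$$
where $[\ ]_j$ is the part of order $j$ of a differential operator.

For a representation $\pi$ in a space $V_\pi$, let $H_\pi$ be the section $H_v$ for
$v={\rm Id}\in\End(V_\pi)$, where $G$ acts by left multiplication. (Affine hyperplanes are obtained
by adding a trivial summand to $\pi$.) If $\pi$ is irreducible with highest weight $\mu$, we write
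$H_\mu$. These linear systems are invariant on both sides.

\begin{thm}[Kiritchenko \cite{K2}]\label{t.known}
If $\pi$ is a faithful representation with weight polytope $P_\pi$, then
$$c_iH_\pi^{n-i}=(n-i)!\int_{P_\pi\cap\D}\ \sum_{j+l=i}F_j(x)F_l(x)\,dx.$$
\end{thm}

The case $i=0$ is due to Kazarnovskii \cite{Kaz} and Brion \cite{Br89}. Brion and Joshua \cite{BJ}
determined the Chern classes of symmetric spaces of minimal rank. Kaveh and Khovanskii \cite{KK}
found the arithmetic genus of complete intersections in spherical spaces. These results use
compactifications with finitely many orbits, and a general $v$ is not served by any such
compactification. For one-sided systems, the earlier work known to us concerns degrees of orbit
closures and their equivariant refinements, which is the case $i=0$. It covers binary forms and
plane curves \cite{AF1,AF2}, general cubic surfaces \cite{DPT}, representations of $GL_2$
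\cite{De}, and spaces of complexity one \cite{Tim}. Our concern is with the higher Chern classes.

We now describe what replaces the weight polytope. Let $C$ be the real cone spanned by $R^+$. Choose
a basis of $V$ consisting of vectors of weights $\be_1,\dots,\be_m$, and let
$f_1(g),\dots,f_m(g)$ be the coordinates of $gv$. For $\la\in L_T$, the functions $f_j$ with
$\la\in\be_j-C$ span a space that is stable under left translations by $B$. Hence they define an
ideal sheaf $J_\la\subset\Oc_\B$. A {\em model} of $v$ is a partition of $\B$ into finitely many
smooth connected locally closed strata, with the following data for each stratum:
\begin{itemize}
\item a smooth projective compactification $Y$, with simple normal crossing boundary
$E=E_1+\dots+E_s$, such that the inclusion of the stratum extends to a morphism $\phi:Y\to\B$;
\item a finite set $A_Y\subset L_T\times\Z^s_{\ge0}$ such that, with $uE=\sum u_jE_j$,
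\begin{equation}\label{e.model}
J_\la\Oc_Y=\sum_{(\nu,u)\in A_Y,\ \la\in\nu-C}\Oc_Y(-uE)\qquad\text{for all }\la\in L_T.
\end{equation}
\end{itemize}
Every $v$ has a model (Subsection \ref{ss.models}). We put $\codim Y=N-\dim Y$ and omit $\phi^*$
from the notation. The {\em Newton polyhedron} of $Y$ and its slices are
$$\N_Y=\conv(A_Y)+(-C)\times\R^s_{\ge0},\qquad \N_Y(x)=\{u\in\R^s:\ (x,u)\in\N_Y\}.$$
Following Aluffi's formula for Segre classes of monomial schemes \cite{Al}, put
$$\theta_Y(x)=E_1\cdots E_s\int_{\N_Y(x)}e^{-uE}\,du\ \in H^*(Y,\R).$$
The expression is first evaluated for positive numbers $E_j$. The result is an entire function (see
(\ref{e.theta})), and the divisor classes are substituted into it. For $s=0$, $\theta_Y$ is the
indicator function of $\N_Y$.

Call a dominant weight $\mu$ {\em admissible} if $\mu+\nu$ is dominant for all $Y$ and all
$(\nu,u)\in A_Y$. Large multiples of $2\rho$ are admissible, and so are positive multiples of an
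admissible weight.

\begin{thm}\label{t.main}
For any nonzero $v$, any model of $v$ and any admissible $\mu$, the index $c_i(H_v+H_\mu)^{n-i}$
equals
\begin{equation}\label{e.main}
(n-i)!\sum_Y\ \sum_{j+l=i-\codim Y}\ \int_\D F_j(x)
\left(\int_Y c_l\bigl(T_Y(-\log E)\bigr)\,e^{D(x)}\,\theta_Y(x-\mu)\right)dx.
\end{equation}
In particular, if $\mu$ is replaced by $q\mu$ for $q=1,2,\dots$, then (\ref{e.main}) is a polynomial
in $q$ of degree at most $n-i$, and its constant term is $c_iH_v^{n-i}$.
\end{thm}

For $v={\rm Id}$ there is a model with $Y=\B$, $E=0$ and $A_Y$ the set of highest weights of $\pi$.
Then $\mu=0$ is admissible and $\N_Y\cap\D=P_\pi\cap\D$, so we recover Theorem \ref{t.known}. In
general a model requires resolution of singularities, but only in dimension at most $N=(n-k)/2$.
Some geometric input is unavoidable: already the degree of the orbit of a plane curve depends on the
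singularities of the curve \cite{AF2}.

For a generic vector, no input is needed beyond the weights. Let $\Sigma$ be the fan of a projective
regular compactification of $G$ (Subsection \ref{ss.comp}). Take it so fine that no difference
$\be_j-\be_l$ changes sign on a cone. For a maximal cone $\s$, number the weights so that
$\be_1\ge\dots\ge\be_m$ on $\s$. Let $\epsilon_\s$ be the product of the $k$ linear forms in the
basis of $L_T$ dual to the generators of $\s$. For $\xi,\eta\in{\rm Lie}\,T$ put $\xi_j=\be_j(\xi)$
and $\eta_j=\be_j(\eta)$. Define a power series in $a,b$ by
$$\Psi_\s(\xi,\eta)=\frac1{\epsilon_\s(\xi+\eta)}
\prod_{\a\in R^+}\Bigl(a+\frac1{\a(\xi)}\Bigr)\Bigl(a+\frac1{\a(\eta)}\Bigr)
\sum_{j=1}^m\frac{\prod_{l<j}\eta_l\,(a+b-ab\,\xi_l)}{\prod_{l\le j}(1+a\eta_l)(1-b\xi_l)}.$$

\begin{thm}\label{t.generic}
For any nonzero $G$-module $V$, the coefficient of $a^ib^{n-i}$ in
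$$\sum_\s\sum_{w,w'\in W}\Psi_\s(w\xi,w'\eta)$$
does not depend on $\xi$ and $\eta$. It equals $c_iH_v^{n-i}$ for generic $v\in V$.
\end{thm}

For instance, put $a=1$ and $b=-1$, and use $c_n=\chi(G)=0$. We find that $-\chi(H_v)$ is the
homogeneous part of degree zero in the sum of the $W\times W$-translates of
$$\sum_\s\frac1{\epsilon_\s(\xi+\eta)}
\prod_{\a\in R^+}\Bigl(1+\frac1{\a(\xi)}\Bigr)\Bigl(1+\frac1{\a(\eta)}\Bigr)
\sum_{j=1}^m\frac{\prod_{l<j}\xi_l\eta_l}{\prod_{l\le j}(1+\xi_l)(1+\eta_l)}.$$

These theorems do not yet reach every homogeneous space $G/\Gamma$. If $\Gamma$ contains a
nontrivial torus, then the preimage in $G$ of any subvariety of $G/\Gamma$ has Euler characteristic
zero. We therefore prove a finer formula, with a parameter $t$. For a smooth variety $Y$ with simple
normal crossing boundary $E$, put $\Lambda_Y=\sum_d(-t)^d[\Omega^d_Y(\log E)]$. If $Y$ belongs to a
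model, let $\I_Y(\la)$ be the sum of the ideals $\Oc_Y(-uE)$ over the lattice points $u$ of
$\N_Y(\la)$. Let $\HL_\la(1)\in\Z[t]$ be the value at $1\in T$ of the Hall--Littlewood polynomial
$\HL_\la$ (Subsection \ref{ss.hl}).

\begin{thm}\label{t.forms}
Under the hypotheses of Theorem \ref{t.main},
\begin{multline*}
\chi\bigl(\tX,\Lambda_{\tX}\otimes\Oc(H_v+H_\mu)\bigr)\\
=(1-t)^k\sum_Yt^{\codim Y}\sum_{\la\in\D\cap L_T}\HL_\la(1)\,
\chi\bigl(Y,\Lambda_Y\otimes\Lc_\la\otimes\I_Y(\la-\mu)\bigr).
\end{multline*}
\end{thm}

Here and below, $\tX$ is chosen to serve all the linear systems involved. Newton polyhedra add under
tensor products of vectors (Subsection \ref{ss.models}). So for any $v_1,\dots,v_r$,
Theorem \ref{t.main} gives all mixed indices, and Theorem \ref{t.forms} gives the polynomial
$$\Xi(q_1,\dots,q_r)=\chi\bigl(\tX,\Lambda_{\tX}\otimes\Oc(q_1H_{v_1}+\dots+q_rH_{v_r})\bigr).$$
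Let $\mathsf s_j$ be the shift $q_j\mapsto q_j-1$. It acts unipotently on polynomials, so
$1-t\mathsf s_j$ is invertible over $\Q(t)$.

\begin{cor}\label{c.euler}
Let $\Gamma\subset G$ be any closed subgroup. Let $d_1,d_2,\dots$ be the degrees of the basic Weyl
group invariants of a Levi subgroup of its identity component $\Gamma^0$. Let
$V_1^*,\dots,V_r^*$ be nonzero finite-dimensional $G$-stable spaces of sections of $G$-linearized
line bundles on $G/\Gamma$, and let $v_j\in V_j$ be evaluation at the base point. If
$Z\subset G/\Gamma$ is the common zero set of generic sections $\ell_j\in V_j^*$, then
$$\chi(Z)=\frac1{|\Gamma/\Gamma^0|}\ \lim_{t\to1}\ \frac1{\prod_l(1-t^{d_l})}
\Bigl(\prod_{j=1}^r\frac{1-\mathsf s_j}{1-t\mathsf s_j}\ \Xi\Bigr)(0,\dots,0).$$
\end{cor}

The use of twisted logarithmic forms goes back to Danilov and Khovanskii \cite{DK}. Localization
combined with Newton polygons was used for $GL_2$ and $i=0$ by Deopurkar \cite{De}. In our setting,
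localization gives sums over unbounded polyhedra. The main step is to show that they can be cut off
along the walls of $\D$ (Lemmas \ref{l.gram} and \ref{l.vanish}). This takes the place of the
vanishing results of \cite[Section 3]{K2}.

\section{Preliminaries}

This section collects facts on compactifications, models, Hall--Littlewood polynomials and
polytopes. Let $\D^\vee$ be the dominant chamber in the space dual to $L_T\otimes\R$. The polar of a
cone $\tau$ in this space is
$\tau^\circ=\{x:\langle\xi,x\rangle\le0\text{ for all }\xi\in\tau\}$. Thus $(\D^\vee)^\circ=-C$. In
characters of $T$, a function with $f(hg)=\la(h)f(g)$ for all $h\in T$ is recorded as $e^\la$.

\subsection{Regular compactifications}\label{ss.comp}

We use the following facts from \cite[Section 3.1 and Appendix]{Br98} and \cite[Section 6.2]{BK}.
Regular $G\times G$-compactifications $X$ of $G$ correspond to smooth fans $\Sigma$ with support
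$\D^\vee$. Any rational subdivision of $\D^\vee$ is refined by the fan of a projective $X$. For
$\tau\in\Sigma$ put $T_\tau=\Spec\C[\tau^\circ\cap L_T]$, and let $U^+$ be the group opposite to
$U$. For each maximal cone $\s$, the big cell $UTU^+$ extends to an open chart
$$X_\s\cong U\times T_\s\times U^+ .$$
Let $z_\s$ be the origin of $T_\s\cong\C^k$. Its $G\times G$-orbit is closed and is a product of two
flag varieties, with $z_\s G\cong\B$. The $T\times T$-fixed points of $X$ are the distinct points
$wz_\s w'$ with $w,w'\in W$.

Consider the fixed locus of the left action of $T$ alone. Each component is complete and stable
under the right action of $G$, so it contains some $wz_\s$. The chart shows that near $z_\s$ the
fixed locus is $z_\s G$. Hence the components are exactly the varieties $wz_\s G$.

For $\tau\in\Sigma$, define a partial compactification of $U\backslash G$ by
$$\pr:Z_\tau=\Spec_\B\bigoplus_{\nu\in\tau^\circ\cap L_T}\Lc_\nu\longrightarrow\B .$$
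The map $G\to U\backslash G$ extends to $X_\s$ as the projection onto $T_\s\times U^+\subset Z_\s$.
By right equivariance it extends to a smooth $T$-equivariant morphism
$$\psi:X_\s G\to Z_\s .$$
The left action of $U$ trivializes the relative tangent bundle of $\psi$. We have
$\psi^{-1}(U\backslash G)=G$, and $\psi$ identifies $z_\s G$ with the zero section of the vector
bundle $Z_\s$.

\subsection{Models}\label{ss.models}

Let $\tau\subset\D^\vee$ be a rational polyhedral cone, so that $\tau^\circ\supset-C$. Replace $-C$
by $\tau^\circ$ in the definitions of the Introduction. This defines ideals $J^\tau_\la$, the notion
of a {\em $\tau$-model}, polyhedra $\N^\tau_Y$ and ideals $\I^\tau_Y(\la)$. The ideal $J_\la^\tau$
is the sum of the $J_\nu$ with $\la\in\nu+\tau^\circ$. Hence every model is a $\tau$-model.

To construct a $\tau$-model, choose strata on which each of the finitely many ideals
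$J^\tau_{\be_j}$ restricts to the zero ideal or the unit ideal. By Hironaka's theorem, each stratum
has a compactification $Y\to\B$ on which every nonzero $J^\tau_{\be_j}\Oc_Y$ has the form
$\Oc_Y(-u^{(j)}E)$. Let $A_Y$ consist of the pairs $(\be_j,u^{(j)})$. Taking $\tau=\D^\vee$ gives a
model. The same varieties $Y$ can be chosen for finitely many vectors at once.

The coordinates of $g(v\otimes v')$ are the products of those of $gv$ and $gv'$. Hence the sums
$A_Y(v)+A_Y(v')$ give a model of $v\otimes v'$, and $H_{v\otimes v'}=H_v+H_{v'}$. No row of an
invertible matrix vanishes, so for $v={\rm Id}$ every $J_\la$ is $0$ or $\Oc_\B$. In this case we
may take $A_Y=\{(\nu,0):\nu\text{ a highest weight of }\pi\}$ on any $Y$.

Thus adding $H_\mu$ to $H_v$ translates all the sets $A_Y$ by $(\mu,0)$. {\em It is therefore enough
to prove Theorems \ref{t.main} and \ref{t.forms} when $\mu=0$ is admissible.} Similarly, if $\mu$ is
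admissible for each of $v_1,\dots,v_r$, then the theorems apply to $q_0H_\mu+\sum q_jH_{v_j}$
whenever $q_j\ge0$ and $q_0\ge q_1+\dots+q_r$. These values determine a polynomial in
$q_0,\dots,q_r$, so they determine $\Xi$.

Fix $Y$, and let $M$ be a positive integer that bounds all exponents $u_j$ occurring in $A_Y$.
Membership of $(x,u)$ in $\N_Y^\tau$ is unchanged when each $u_j$ is replaced by $\min(u_j,M)$.
Writing $\delta_M$ for the unit mass at $M$, we get
\begin{equation}\label{e.theta}
\theta_Y(x)=\int_{\N_Y(x)\cap[0,M]^s}\ \prod_{j=1}^s
\bigl(E_je^{-u_jE_j}\,du_j+e^{-ME_j}\,\delta_M(u_j)\bigr).
\end{equation}
There is a discrete analogue. For $u\in\{0,\dots,M\}^s$ put
\begin{gather*}
Q_{Y,u}=\{x:\ (x,u)\in\conv(A_Y)+\{0\}\times\R^s_{\ge0}\},\\
\varepsilon_u=[\Oc_Y(-uE)]\prod_{j:\,u_j<M}\bigl(1-[\Oc_Y(-E_j)]\bigr).
\end{gather*}
Each $Q_{Y,u}$ is a rational polytope or is empty. In the Grothendieck group $K(Y)$,
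\begin{equation}\label{e.ideal}
[\I^\tau_Y(\la)]=\sum_{u\in\{0,\dots,M\}^s}\one_{Q_{Y,u}+\tau^\circ}(\la)\,\varepsilon_u .
\end{equation}
Indeed, build the ideal by adding the generators $\Oc_Y(-uE)$ with $u$ in this box one at a time,
in order of decreasing $\sum u_j$. The quotient at step $u$ is the restriction of $\Oc_Y(-uE)$ to
$\bigcap_{u_j<M}E_j$, and its class is $\varepsilon_u$.

\subsection{Hall--Littlewood polynomials}\label{ss.hl}

Let $I$ be a set of simple roots, with root system $R_I$ and Weyl group $W_I$. A weight $\la$ is
{\em $I$-dominant} if $\langle\a^\vee,\la\rangle\ge0$ for all $\a\in I$. Let $I(\la)$ be the set of
$\a\in I$ with $\langle\a^\vee,\la\rangle=0$. For $I$-dominant $\la$ define
$$W_I(t)=\sum_{w\in W_I}t^{{\rm length}(w)},\quad
\Delta_I=\prod_{\a\in R_I^+}\frac{1-te^{-\a}}{1-e^{-\a}},\quad
\HL^I_\la=\frac1{W_{I(\la)}(t)}\sum_{w\in W_I}w(\Delta_Ie^\la).$$
Put $\om_I(\la)=1/W_{I(\la)}(t)$ if $\la$ is $I$-dominant, and $\om_I(\la)=0$ otherwise. When $I$
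consists of all simple roots, we write $\Delta$, $\HL_\la$ and $\om$.

The $\HL^I_\la$ form a basis of the $W_I$-invariant Laurent polynomials. They are orthogonal, with
$\langle\HL^I_\la,\HL^I_\la\rangle=\om_I(\la)$, for the form
$$\langle f,g\rangle=\text{constant term of }\
\frac1{|W_I|}\,f\,\bar g\prod_{\a\in R_I}\frac{1-e^\a}{1-te^\a}.$$
Here $\overline{e^\nu}=e^{-\nu}$, and the product is expanded in powers of $t$
\cite[Section 10]{Mac}. Multiplication by $\gamma_I=\sum_{\a\in R_I}(e^\a-1)$ is self-adjoint.
Hence
\begin{equation}\label{e.pieri}
\gamma_I\HL^I_\la=\sum_\nu p_{\la\nu}\HL^I_\nu,\qquad
W_{I(\la)}(t)\,p_{\la\nu}=W_{I(\nu)}(t)\,p_{\nu\la}.
\end{equation}
The matrix $(p_{\la\nu})$ has finitely many nonzero entries in each row and column, and
$p_{\la\nu}=0$ unless $\la-\nu\in\Z I$.

Let $p_I:\B\to\B_I$ be the projection to the partial flag variety whose fibers are flag varieties of
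type $R_I$. There is a ring homomorphism $f\mapsto[f]$ from $W_I$-invariant Laurent polynomials to
$K(\B_I)$, determined by $p_I^*[\sum a_\nu e^\nu]=\sum a_\nu[\Lc_\nu]$. For a smooth morphism $p$,
put $\Lambda_p=\sum_d(-t)^d[\Omega^d_p]$, using relative forms. Then
$\Lambda_{p_I}=\prod_{\a\in R_I^+}(1-t[\Lc_{-\a}])$, and the Borel--Weil--Bott theorem gives
\begin{equation}\label{e.bott}
\om_I(\la)\,p_{I*}(\Lambda_{p_I}\otimes\Lc_\la)=[\HL^I_\la]\qquad\text{for $I$-dominant }\la.
\end{equation}

\subsection{Polytopes}\label{ss.poly}

Suppose that the support function of a nonempty polytope $P$ is linear on each cone $\kappa$ of a
complete fan. The Brianchon--Gram relation then reads
$$\one_P=\sum_\kappa(-1)^{\codim\kappa}\,\one_{P+\kappa^\circ}.$$
The usual statement is for the normal fan. The general one follows by grouping the cones whose
relative interiors lie in the relative interior of the same normal cone. We need a version with
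weights on the walls of $\D$. (Weighted identities of this kind are used for another purpose in
\cite{FM}.) Write $\tau\perp I$ if all roots in $I$ vanish on $\tau$.

\begin{lemma}\label{l.gram}
Let $Q\subset\D$ be a nonempty polytope whose support function is linear on each cone of $\Sigma$.
Then for all $\la\in L_T$
$$\om(\la)\,\one_{Q-C}(\la)=\sum_{\tau\in\Sigma}\ \sum_{I:\,\tau\perp I}
(-1)^{k-\dim\tau-|I|}\,\om_I(\la)\,\one_{Q+\tau^\circ}(\la).$$
\end{lemma}

\begin{proof}
For $\tau\perp I$, let $\tau_I$ be the cone spanned by $\tau$ and the vectors $-\a^\vee$ with
$\a\in I$. Fix a $W$-invariant Euclidean structure. Every vector has a unique decomposition
$\xi'+\xi''$ in which $\xi'\in\D^\vee$, $\xi''$ is a nonpositive combination of simple coroots, and
$\xi'$ is orthogonal to $\xi''$. Namely, $\xi'$ is the nearest point of $\D^\vee$, as in Langlands'
combinatorial lemma. Hence the cones $\tau_I$ form a complete simplicial fan.

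Consider the polytope $P=(Q-C)\cap\D$. If $\xi'+\xi''\in\tau_I$, then
$\max_P(\xi'+\xi'')\le\max_Q\xi'$. Choose $x\in Q$ at which all elements of $\tau$ attain their
maximum, and let $x'$ be the average of $x$ over $W_I$. As $x$ is dominant, $x-x'$ is a nonnegative
combination of $I$. The coroots from $I$ vanish at $x'$, and the other simple coroots are at least
as large at $x'$ as at $x$. So $x'\in P$, and equality is attained at $x'$. Thus the support
function of $P$ is linear on $\tau_I$, and $P+\tau_I^\circ$ is the set of $I$-dominant points of
$Q+\tau^\circ$.

Let $J$ be any set of simple roots orthogonal to $\la$. Apply the Brianchon--Gram relation to the
face of $P$ orthogonal to $J$, inside the subspace orthogonal to $J$. Use the fan formed by the
images of the cones $\tau_I$ with $I\supset J$. The points $x'$ for these cones lie in this face, so
we obtain
$$\one_P(\la)=\sum_{\tau\perp I,\ I\supset J}(-1)^{k-\dim\tau-|I|}\,\one_{P+\tau_I^\circ}(\la).$$
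By M\"obius inversion, there are $b_J\in\Q(t)$ with $\sum_{J\subset J'}b_J=1/W_{J'}(t)$ for all
$J'$. Multiply the last identity by $b_J$ and sum over all $J$ orthogonal to $\la$.
\end{proof}

As in \cite{Br88}, call a formal series $\Theta=\sum_{\la\in L_T}a_\la e^\la$ over $\Q(t)$
{\em summable} if $d\Theta$ is a Laurent polynomial for some Laurent polynomial $d\ne0$. Its sum
$\Sum\Theta$ is the rational function $(d\Theta)/d$. The operation $\Sum$ is linear over Laurent
polynomials and commutes with $W$. A series with polynomial coefficients over the lattice points of
a rational polyhedron is summable. A series annihilated by a nonzero Laurent polynomial has sum
zero.

\section{Logarithmic forms}\label{s.forms}

In this section we attach a class of twisted logarithmic forms to a fractional ideal, and compute
it on $Z_\tau$ from a model. We then prove the vanishing result needed in Section \ref{s.proof}.

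Let a torus $T$ act on a smooth quasiprojective variety $Z$. Let $\I$ be a $T$-stable fractional
ideal that equals $\Oc_Z$ on a $T$-stable open set. Let $S$ be a smooth connected locally closed
$T$-stable subvariety of this open set. A {\em resolution} of $(S,\I)$ consists of a smooth
$T$-variety $\bar S$, containing $S$ as the complement of a simple normal crossing divisor
$\partial$, and a projective equivariant morphism $p:\bar S\to Z$ extending the inclusion, such that
the fractional ideal $\I\Oc_{\bar S}$ is invertible. Resolutions exist by equivariant resolution of
singularities. Put
$$\kappa(S,\I)=t^{\codim S}\,p_*(\Lambda_{\bar S}\otimes\I\Oc_{\bar S})\in K_T(Z)[t].$$

\begin{lemma}\label{l.motivic}
1) The class $\kappa(S,\I)$ does not depend on the resolution. It is additive under partitions of
$S$ into smooth $T$-stable strata.

2) If $\psi:Z'\to Z$ is smooth and equivariant, then
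$\kappa(\psi^{-1}S,\I\Oc_{Z'})=\Lambda_\psi\cdot\psi^*\kappa(S,\I)$.

3) The classes $p_*\bigl(c_i(T_{\bar S}(-\log\partial))\,c_1(\I\Oc_{\bar S})^d\bigr)\in H^*_T(Z)$ do
not depend on the resolution.
\end{lemma}

\begin{proof}
Write $\I$ as a quotient of an equivariant vector bundle, and let $\mathbf P\to Z$ be the bundle of
its one-dimensional quotients. Then $p$ lifts to a map $\bar p:\bar S\to\mathbf P$ with
$\bar p^*\Oc(1)=\I\Oc_{\bar S}$. The restriction $\bar p|_S$ does not depend on the resolution.

The motivic Chern class is an additive invariant of $T$-varieties over $\mathbf P$, with values in
$K_T(\mathbf P)[y]$. It sends a proper map $f$ from a smooth variety to $\sum_dy^df_*[\Omega^d]$
(see \cite{BSY}, and \cite{AMSS,FRW} for the equivariant case). By inclusion--exclusion, its value
on $S$ is $\sum_dy^d\bar p_*[\Omega^d(\log\partial)(-\partial)]$. At $y=-1/t$, the
Grothendieck--Serre dual of this class is $t^{-\dim S}\bar p_*\Lambda_{\bar S}$. Tensoring with
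$\Oc(1)$ and pushing forward to $Z$ proves 1).

Part 3) follows in the same way, because $\bar p_*c(T_{\bar S}(-\log\partial))$ is the equivariant
Chern--Schwartz--MacPherson class of $S$ in $\mathbf P$ \cite{Oh}. For 2), pull back a resolution
and use flat base change.
\end{proof}

The same argument, with $\P(V)$ in place of $\mathbf P$, shows that the quantities in the
Introduction do not depend on $\tX$.

For $\tau\in\Sigma$, the graded module $\bigoplus_{\la\in L_T}J^\tau_\la\Lc_\la$ defines a
fractional ideal $\J_\tau$ on $Z_\tau$. It is trivial on $U\backslash G$, since the $f_j$ have no
common zero. Given a $\tau$-model, put
$$\Phi^\tau_\la=\sum_Yt^{\codim Y}\phi_*\bigl(\Lambda_Y\otimes\I^\tau_Y(\la)\bigr)\in K(\B)[t].$$
Taking the component of weight $\la$ in $\pr_*$ is an exact functor with coherent values. So it
induces a map $K_T(Z_\tau)\to K(\B)$.

\begin{lemma}\label{l.toric}
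The component of weight $\la$ in $\pr_*\kappa(U\backslash G,\J_\tau)$ equals
$(1-t)^k\Lc_\la\otimes\Phi^\tau_\la$. In particular, $\Phi_\la^\tau$ does not depend on the
$\tau$-model.
\end{lemma}

\begin{proof}
By additivity, it suffices to treat the part $S$ of $U\backslash G$ that lies over one stratum
$Y\setminus E$. It is the complement of a simple normal crossing divisor in
$Z_Y=Y\times_\B Z_\tau$.

Let $Y'\to Y$ be the principal $T\times(\C^*)^s$-bundle defined by the line bundles $\Lc_\nu$ and
$\Oc_Y(E_j)$. The equations of the $E_j$ give a smooth map $Y'\to\C^s$, and $Z_Y$ is the quotient of
$Y'\times T_\tau$ by $T\times(\C^*)^s$. By the definition of a $\tau$-model, $\J_\tau\Oc_{Z_Y}$
comes from the fractional ideal of $T_\tau\times\C^s$ generated by the monomials with exponents in
$A_Y$. Choose a smooth projective toric modification of $T_\tau\times\C^s$ that makes this ideal
invertible. It induces a modification $p:\bar S\to Z_Y$, and $\bar S$ is a resolution of
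$(S,\J_\tau)$.

A toric modification preserves the logarithmic cotangent bundle. On $Z_Y$ this bundle is an
extension of the trivial bundle of rank $k$ by $\Omega^1_Y(\log E)$. Hence $\Lambda_{\bar S}$ is
the pull-back of $(1-t)^k\Lambda_Y$.

A globally generated line bundle on a toric variety whose fan has convex support has no higher
cohomology, and its sections are spanned by the lattice points of its polyhedron
\cite[Sections 3.4, 3.5]{Fu}. By flat base change, $\J_\tau\Oc_{\bar S}$ has no higher direct images
under $p$, and its direct image is generated by the monomials in $\N^\tau_Y$. The component of
weight $\la$ of this sheaf is $\Lc_\la\otimes\I^\tau_Y(\la)$. The projection formula finishes the
proof.
\end{proof}

For $\tau\in\Sigma$ and $\tau\perp I$, consider the series
$$\Theta_{\tau,I}=\sum_{\la\in L_T}\om_I(\la)\,\chi(\B,\Lc_\la\otimes\Phi^\tau_\la)\,e^\la .$$
It is summable by (\ref{e.ideal}).

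\begin{lemma}\label{l.vanish}
If $\dim\tau<k$, then $\sum_{w\in W}w(\Delta\cdot\Sum\Theta_{\tau,I})=0$.
\end{lemma}

\begin{proof}
Suppose first that $I$ is empty. Choose a nonzero $\nu\in L_T$ that vanishes on $\tau$. Then
$\Phi^\tau_{\la+\nu}=\Phi^\tau_\la$. So the coefficients of $\Theta_{\tau,I}$ are polynomials of
degree at most $N$ along each coset of $\Z\nu$. Thus $(1-e^\nu)^{N+1}$ annihilates the series, and
its sum is zero.

Now let $I$ be nonempty. The cone $\tau^\circ$ contains $-C+\R I$. Hence the span of the generators
$f_j$ of $J^\tau_\la$ is stable under the parabolic subgroup that defines $\B_I$, and the ideals
$J_\la^\tau$ are pulled back from $\B_I$. Carry out the construction of Subsection \ref{ss.models}
on $\B_I$ and pull the result back to $\B$. This gives a $\tau$-model. By Lemma \ref{l.toric} we may
use it to compute $\Phi^\tau_\la$. Therefore
$$\Phi^\tau_\la=\Lambda_{p_I}\cdot p_I^*\Phi'_\la ,$$
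where $\Phi'_\la\in K(\B_I)[t]$ depends only on $\la$ modulo $\Z I$. By (\ref{e.bott}),
$$\Theta_{\tau,I}=\sum_{\la\ I\text{-dominant}}\chi\bigl(\B_I,[\HL^I_\la]\Phi'_\la\bigr)\,e^\la .$$

Put $d=\prod_{\a\in R_I}(1-e^\a)$. It is $W_I$-invariant, and $d\Delta_I$ is a Laurent polynomial.
We have
$$\sum_{w\in W_I}w(d\Delta_I\Theta_{\tau,I})
=\sum_{\la\ I\text{-dominant}}\chi\bigl(\B_I,[\HL^I_\la]\Phi'_\la\bigr)\,W_{I(\la)}(t)\,d\,\HL^I_\la .$$
Denote the right-hand side by $\Theta(\Phi')$. The exponents in $d\HL^I_\la$ lie within a bounded
distance of $W_I\la$, so each monomial occurs in only finitely many terms. Multiply by $\gamma_I$
and apply (\ref{e.pieri}). Since $\Phi'_\la=\Phi'_\nu$ whenever $p_{\la\nu}\ne0$, we get
$$\gamma_I\Theta(\Phi')=\sum_\nu\chi\Bigl(\B_I,\sum_\la p_{\nu\la}[\HL^I_\la]\Phi'_\nu\Bigr)
W_{I(\nu)}(t)\,d\,\HL^I_\nu=\Theta([\gamma_I]\Phi').$$
This computation applies to any family of classes that is periodic under $\Z I$, so it can be
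iterated. The class $[\gamma_I]$ has rank zero and is therefore nilpotent. Hence a power of the
nonzero Laurent polynomial $\gamma_I$ annihilates $\Theta(\Phi')$. It follows that
$\sum_{w\in W_I}w(\Delta_I\Sum\Theta_{\tau,I})=0$. As $\Delta/\Delta_I$ is $W_I$-invariant, the
lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{t.main} and \ref{t.forms}}\label{s.proof}

Fix a model for which $\mu=0$ is admissible, as Subsection \ref{ss.models} allows. All the polytopes
$Q_{Y,u}$ then lie in $\D$. Choose a projective regular compactification $X$ such that their support
functions are linear on the cones of its fan $\Sigma$.

\begin{proof}[Proof of Theorem \ref{t.forms}]
Let $\I$ be the fractional ideal on $X$ generated by $f_1,\dots,f_m$, and put
$\kappa=\kappa(G,\I)$. A resolution of $(G,\I)$ can serve as $\tX$, and then
$\I\Oc_{\tX}=\Oc(H_v)$. So we must compute $\chi(X,\kappa)$. We compute the character
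$\chi_T(X,\kappa)$ for the left action of $T$.

In the chart $X_\s$ write $g=uhu^+$. Since $u$ acts on $V$ by a regular invertible matrix, $\I$ is
generated by the coordinates $\be_j(h)f_j(u^+)$ of $hu^+v$. These functions also generate $\J_\s$.
The same holds on the right translates of the chart. Hence $\I$ is the pull-back of $\J_\s$ under
$\psi$. By Lemma \ref{l.motivic}, on $X_\s G$ we have
$$\kappa=\prod_{\a\in R^+}(1-te^{-\a})\cdot\psi^*\kappa_\s,\qquad
\kappa_\s=\kappa(U\backslash G,\J_\s).$$

Apply the localization theorem in $K_T(X)$. Let $\mathcal C$ be the conormal bundle of the zero
section $\B\subset Z_\s$. The fixed component $z_\s G$ contributes
$$\Delta\cdot\chi_T\Bigl(\B,\frac{\kappa_\s|_\B}{\sum_d(-1)^d[\wedge^d\mathcal C]}\Bigr).$$
As $Z_\s$ is a vector bundle, $\kappa_\s=\pr^*(\kappa_\s|_\B)$. So the series
$\pr_*\kappa_\s=\kappa_\s|_\B\otimes{\rm Sym}\,\mathcal C$ is an expansion of the fraction above. By
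Lemma \ref{l.toric}, the contribution is $(1-t)^k\Delta\Sum\Theta_{\s,\emptyset}$. The resolution
may be chosen equivariant for the left action of $G$, so $wz_\s G$ contributes the $w$-translate.
Thus
\begin{equation}\label{e.local}
\chi_T(X,\kappa)=(1-t)^k\sum_{\dim\s=k}\ \sum_{w\in W}w(\Delta\Sum\Theta_{\s,\emptyset}).
\end{equation}

Let $\Phi_\la=\sum_Yt^{\codim Y}\phi_*(\Lambda_Y\otimes\I_Y(\la))$. Apply Lemma \ref{l.gram} to each
nonempty $Q_{Y,u}$, and use (\ref{e.ideal}) both for the cones of $\Sigma$ and for $\D^\vee$. This
gives an identity of formal series
$$\sum_\la\om(\la)\,\chi(\B,\Lc_\la\otimes\Phi_\la)\,e^\la
=\sum_{\tau\perp I}(-1)^{k-\dim\tau-|I|}\,\Theta_{\tau,I}.$$
The left-hand side is a finite sum. Apply $\Sum$, multiply by $\Delta$ and sum over $W$. By
Lemma \ref{l.vanish}, only the terms with $\dim\tau=k$ survive on the right, and for these $I$ is
empty. Comparing with (\ref{e.local}), we obtain
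$$\chi_T(X,\kappa)=(1-t)^k\sum_{\la\in\D\cap L_T}\chi(\B,\Lc_\la\otimes\Phi_\la)\,\HL_\la .$$
Evaluation at $1\in T$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply Theorem \ref{t.forms} to $v^{\otimes q}$, whose Newton polyhedra are $q\N_Y$. Put
$t=e^{-z/q}$ with $z>0$ fixed, and let $q\to\infty$.

For a cohomology class $\gamma$, let $\gamma^{(q)}$ be obtained by dividing its component in
$H^{2j}$ by $q^j$ for each $j$. Let $(Y,E)$ be a smooth projective pair of dimension $d$, and let
$y_1,\dots,y_d$ be the Chern roots of $T_Y(-\log E)$. For $\mathcal F\in K(Y)$, the Riemann--Roch
theorem gives
\begin{align}
\chi(Y,\Lambda_Y\otimes\mathcal F)
&=\int_Y\prod_{l=1}^dq\bigl(1-e^{-(z+y_l)/q}\bigr)\,({\rm td}\,Y)^{(q)}({\rm ch}\,\mathcal F)^{(q)}\notag\\
&=\int_Y\Bigl(\sum_lz^{d-l}c_l(T_Y(-\log E))+O(1/q)\Bigr)({\rm ch}\,\mathcal F)^{(q)}.\label{e.rr}
\end{align}
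So the left-hand side of Theorem \ref{t.forms} tends to $\sum_iz^{n-i}c_iH_v^{n-i}/(n-i)!$.

On the right-hand side put $\la=qx$. The points $x$ that contribute stay in a bounded set, and
$(1-t)^k\sim z^kq^{-k}$. By (\ref{e.bott}) and (\ref{e.rr}),
$$\HL_\la(1)=\om(\la)\Bigl(\sum_jz^{N-j}F_j(x)+O(1/q)\Bigr).$$
Here $0<\om(\la)\le1$, and $\om(\la)=1$ off the walls of $\D$.

Expand the ideals by (\ref{e.ideal}), with $qM$ in place of $M$, and write the exponents as $qu$.
The $j$-th factor of $({\rm ch}\,\varepsilon_{qu})^{(q)}$ is $q^{-1}E_je^{-u_jE_j}+O(q^{-2})$ if
$u_j<M$, and is $e^{-ME_j}$ if $u_j=M$. For each choice of the set $\{j:u_j=M\}$ we thus get a
Riemann sum over a convex polytope, in the variables $x$ and the remaining $u_j$. The walls
contribute $O(1/q)$. By (\ref{e.theta}) and (\ref{e.rr}), the limit is
$$\sum_Y\sum_{j,l}z^{k+(N-j)+(\dim Y-l)}\int_\D F_j(x)
\Bigl(\int_Yc_l(T_Y(-\log E))\,e^{D(x)}\theta_Y(x)\Bigr)dx .$$
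The exponent of $z$ equals $n-j-l-\codim Y$. It remains to compare the coefficients of $z^{n-i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.euler}]
For a smooth variety $S$ put $e_t(S)=\sum_{j,d}(-1)^jt^d\dim{\rm Gr}_F^dH^j(S)$, where $F$ is the
Hodge filtration. This equals $\chi(\bar S,\Lambda_{\bar S})$ for any normal crossing
compactification $\bar S$, and $e_1(S)=\chi(S)$.

The preimage of $Z$ in $G$ is $Z'=H_{v_1}\cap\dots\cap H_{v_r}$. By Bertini's theorem, its closure
in $\tX$ is a smooth complete intersection transverse to the boundary. The Koszul resolution and the
conormal sequence give
$$e_t(Z')=\chi\Bigl(\tX,\Lambda_{\tX}\prod_j\frac{1-[\Oc(-H_{v_j})]}{1-t[\Oc(-H_{v_j})]}\Bigr)
=\Bigl(\prod_j\frac{1-\mathsf s_j}{1-t\mathsf s_j}\,\Xi\Bigr)(0).$$

Let $B'$ be a Borel subgroup of $\Gamma^0$. The bundle $Z'\to Z'/B'$ is Zariski locally trivial. The
flag bundle $Z'/B'\to Z'/\Gamma^0$ satisfies the Leray--Hirsch theorem over $\Q$, with a basis of
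polynomials in Chern classes of line bundles. Hence
$$e_t(Z')=e_t(B')\,e_t(\Gamma^0/B')\,e_t(Z'/\Gamma^0)=\prod_l(1-t^{d_l})\cdot e_t(Z'/\Gamma^0).$$
Finally, $Z'/\Gamma^0\to Z$ is an unramified covering of degree $|\Gamma/\Gamma^0|$.
\end{proof}

\begin{example}
By Theorem \ref{t.main}, $c_iH_v^{n-i}=0$ for all $v$ when $i>n-k$, as in the two-sided case
\cite{K1}. For $i=n-k$ only the terms with $j=N$ and $l=\dim Y$ remain, and no resolution is needed.
Let $P(gv)$ be the convex hull of the weights that occur in $gv$. Then
$$c_{n-k}(H_v+H_\mu)^k=k!\,|W|\int_{Bg\in\B}\vol\bigl((P(gv)+\mu-C)\cap\D\bigr)\,d\chi,$$
where the integral is taken with respect to the Euler characteristic.
\end{example}

\begin{example}
Let $G=SL_2$, so that $L_T=\Z$, $F_0=x$ and $F_1=2$. A vector $v$ is a collection of nonzero binary
forms of degrees $d_j$. Let $m_j(p)$ be the multiplicity of $p\in\P^1$ as a root of the $j$-th form.
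Put $d=\max d_j$ and $\delta_p=\max_j(d_j-2m_j(p))$. Let $h_p$ be the largest convex nondecreasing
function on $[\delta_p,d]$ with $h_p(\delta_p)=0$ and with $h_p(d_j)\le m_j(p)$ whenever
$d_j\ge\delta_p$. The roots and their complement form a model, and we obtain
\begin{gather*}
H_v^3=2d^3-6\sum_p\int_{\delta_p}^dx\,h_p\,dx,\qquad c_2H_v=4d-2\sum_p(d-\delta_p),\\
c_1H_v^2=4d^2-\sum_p\Bigl(d^2-\delta_p^2+4\int_{\delta_p}^dh_p\,dx\Bigr).
\end{gather*}
For a single form, $c_1H_v^2=c_2H_v=0$ and
$\chi(H_v)=2\bigl(d^3-3d\sum m(p)^2+2\sum m(p)^3\bigr)$, which is twice the predegree found in
\cite{AF1}. For a linear form together with a constant, $\chi(H_v)=0-1+2=1$, and indeed
$H_v\cong\C^2$.
\end{example}

\begin{example}
Let $G$ be semisimple. Let $V_\la$ be irreducible with highest weight $\la$, where $\la-\a$ is
dominant for every simple root $\a$. For generic $v\in V_\la^{\oplus r}$, the section $H_v$ is cut
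out by a generic functional of rank at most $r$ on $\End(V_\la)$. If $r>N$, then $J_\la=\Oc_\B$, and
the formula of Theorem \ref{t.known} holds unchanged.

If $r=N$, then $J_\la$ is the ideal of $N!F_0(\la)$ reduced points, and every $J_{\la-\a}$ is the
unit ideal. A model consists of these points and the blow-up of $\B$ at them. Let $S$ be the simplex
with vertices $\la$ and all $\la-\a$. Let $h$ be the affine function equal to $1$ at $\la$ and to
$0$ at the other vertices. Theorem \ref{t.main} gives
$$c_iH_v^{n-i}=c_iH_\la^{n-i}-(n-i)!\,N!\,F_0(\la)\sum_{l=0}^N\binom Nl
\int_S\frac{h(x)^{N-l}}{(N-l)!}\,F_{i-l}(x)\,dx .$$
\end{example}

\section{Proof of Theorem \ref{t.generic}}

We let $v$ vary. A pair $(g_1,g_2)$ of elements of $G$ acts on $X\times V$ by
$(x,v)\mapsto(g_1xg_2,g_2^{-1}v)$. The coordinates of $gv$ generate an invariant fractional ideal
$\I$ on $X\times V$, which is trivial on $S=G\times(V\setminus0)$. Take a resolution
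$p:\bar S\to X\times V$ that is equivariant for both copies of $G$. Put $H=c_1(\I\Oc_{\bar S})$, and
write $c_a=\sum a^ic_i$ for the Chern polynomial. Consider the class
$$\gamma=\frac1{c_a(V)}\ p_*\,\frac{c_a(T_{\bar S}(-\log\partial))}{1-bH}
\ \in\ H^*_{T\times T}(X\times V)[[a,b]].$$

The coefficient of $a^ib^{n-i}$ in $\gamma$ lies in $H^{2n}_{T\times T}$, so its push-forward to $V$
is a number. By generic smoothness, the fiber of $\bar S$ over a generic $v$ is smooth and
transverse to $\partial$. It can serve as $\tX$, and its normal bundle is trivial. Hence the number
is $c_iH_v^{n-i}$. By localization, the push-forward of $\gamma$ is the sum of the contributions of
the points $(wz_\s w',0)$, and $W\times W$ permutes these contributions. It remains to show that
$(z_\s,0)$ contributes $\Psi_\s(\xi,\eta)$, where $\xi$ and $\eta$ are the equivariant parameters of
the left and the right torus.

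In $X_\s\times V$ write $g=uhu^+$ and use the coordinate $v'=u^+v$. Then $\I$ is generated by the
monomials $\be_j(h)v'_j$. By part 3) of Lemma \ref{l.motivic}, over this chart we may replace
$\bar S$ by $U\times U^+\times Z'$, where $p:Z'\to T_\s\times V$ is a toric resolution of
$(T\times(V\setminus0),\I)$. The factor $U\times U^+$ has tangent weights $\a(\xi)$ and $\a(\eta)$,
so it gives the product over $R^+$ in $\Psi_\s$. The Euler class of $T_\s$ at the origin is
$\epsilon_\s(\zeta)$, where $\zeta=\xi+\eta$. The Chern roots of $V$ are $\eta_1,\dots,\eta_m$.

On $Z'$ we compute equivariantly for the larger torus $T\times(\C^*)^m$. That is, we treat $\zeta$
and the $\eta_j$ as independent variables and put $\xi_j=\be_j(\zeta)-\eta_j$. The polyhedron of $H$
is
$$\N=\conv\{(\be_j,e_j):1\le j\le m\}+\s^\circ\times\R^m_{\ge0},$$
where $e_1,\dots,e_m$ is the standard basis. Let $b>0$, $\eta_j>0$, and let $\zeta$ be interior to
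$\s$. Localization on $Z'$ and Brion's formula for exponential integrals \cite{Br88} give
$$p_*e^{bH}\big|_0=\epsilon_\s(\zeta)\,\eta_1\cdots\eta_m
\int_{b\N}e^{\langle\zeta,x\rangle-\sum u_j\eta_j}\,dx\,du .$$

The slice of $b\N$ over $u\in\R^m_{\ge0}$ is empty if $\sum u_l<b$. Otherwise let $j$ be the first
index with $u_1+\dots+u_j\ge b$. Put $s_l=u_l$ for $l<j$, and $s_j=b-u_1-\dots-u_{j-1}$. Since
$\be_{l+1}-\be_l\in\s^\circ$ for all $l$, the slice is $\sum_{l\le j}s_l\be_l+\s^\circ$. Integrating
over $x$ and then over $u_j,\dots,u_m$, we get
$$p_*e^{bH}\big|_0=\sum_{j=1}^m\eta_1\cdots\eta_{j-1}
\int_{s_l\ge0,\ s_1+\dots+s_j=b}e^{s_1\xi_1+\dots+s_j\xi_j}\,ds_1\cdots ds_{j-1}.$$
The coefficient of $b^d/d!$ in the last integral is the sum of all monomials of degree $d-j+1$ in
$\xi_1,\dots,\xi_j$. Therefore
\begin{equation}\label{e.greedy}
p_*\frac1{1-bH}\Big|_0=\sum_{j=1}^m\frac1{1-b\xi_j}\prod_{l<j}\frac{b\eta_l}{1-b\xi_l}.
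\end{equation}

We now insert the Chern class. Let $E'_j\subset Z'$ be the closure of the locus $v'_j=0$ in
$T\times(V\setminus0)$. These are the toric divisors that are not in the boundary $\partial$. The
logarithmic tangent bundle for the union of all toric divisors is equivariantly trivial. Hence
$$c_a(T_{Z'}(-\log\partial))=\prod_j(1+aE'_j)
=\sum_{J\subset\{1,\dots,m\}}a^{|J|}\Bigl[\bigcap_{j\in J}E'_j\Bigr].$$
The intersection of all the $E'_j$ is empty. For a proper subset $J$, the intersection is a toric
resolution of the same kind for the subspace $\{v'_j=0,\ j\in J\}$. So $J$ contributes
$\prod_{l\in J}a\eta_l$ times the sum (\ref{e.greedy}) with the indices in $J$ left out. Summing
over $J$ gives
$$p_*\frac{c_a(T_{Z'}(-\log\partial))}{1-bH}\Big|_0
=\sum_{j=1}^m\frac1{1-b\xi_j}\prod_{l<j}\Bigl(a\eta_l+\frac{b\eta_l}{1-b\xi_l}\Bigr)
\prod_{l>j}(1+a\eta_l).$$
After division by $c_a(V)=\prod_l(1+a\eta_l)$, this is the sum over $j$ in the definition of
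$\Psi_\s$. The theorem is proved. \qed

\end{document}
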